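\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\title{Relaxation of the random neighbor Bak--Sneppen model\\
in a finite ecosystem: a linear profile without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The approach to equilibrium of the joint distribution of all barriers is
determined for the random neighbor Bak--Sneppen model with $N$ species, of
which any fixed number $K\ge2$ are renewed at each step. For independent
uniform initial barriers, the total variation distance to equilibrium at time
$\alpha N\log N/(K-1)$ tends to $1$ for $\alpha\le1/2$, to $3-4\alpha$ for
$1/2\le\alpha\le3/4$, and to $0$ afterwards. In contrast, the solution of the
master equation for the number of barriers below a level has a cutoff at
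$\alpha=1/2$, and the worst initial state gives a cutoff at $\alpha=1$ with a
Gumbel profile. The profile for a subsystem of $N^\gamma$ species is also found.
\end{abstract}

\section{Introduction}

In the Bak--Sneppen model of evolution \cite{BS,FSB}, each of $N$ species
carries a barrier $X_i(t)\in[0,1]$. Let $m_t$ be the smallest barrier at time
$t$ and $I_t$ the species that carries it, ties being broken at random. In the
random neighbor model (RNM), step $t$ leads from $X(t)$ to $X(t+1)$ by renewing
the species $I_t$ and $K-1$ distinct other species chosen uniformly. The renewed
species receive independent uniform barriers. The usual initial condition, which
we call the \emph{uniform start}, has independent uniform $X_i(0)$.

The analytical theory of the RNM rests on the master equation for the
probability $P_n(t)$ that $n$ barriers lie below a level $\lambda$. It was
derived in \cite{BDFJW}, where the avalanche law and its finite size corrections
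were calculated. Pis'mak solved it for the infinite ecosystem \cite{P95} and then
for finite $N$ and $K=2$, with an expansion in $1/(N-1)$ at fixed time
\cite{P96}. General $K$ was studied in \cite{LP}, and rigorous results on
criticality were obtained in \cite{MS}. For the lattice model, H\'enard \cite{H}
has recently completed the program of \cite{MZ} and identified the limiting
stationary law of any fixed number of barriers. These results concern one level,
one avalanche, or finitely many species. To our knowledge, the time that the
whole ecosystem needs to organize itself has not been determined.

In this paper we determine it for the RNM. Put
\[
p=\frac{K-1}{N-1},\qquad \ell=\frac{\log N}{p}\sim\frac{N\log N}{K-1}.
\]
Let $\pi$ be the stationary law of $X$, and let $\|\cdot\|$ be the total
variation distance, with values in $[0,1]$. For the uniform start, let $d_j(t)$
be the distance between the law of $(X_1(t),\dots,X_j(t))$ and the corresponding
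marginal of $\pi$.

\medskip\noindent
\textbf{Theorem.} {\it Fix $K\ge2$ and let $N\to\infty$.

\smallskip\noindent
{\rm(A)} Let $t/\ell\to\alpha\in[0,\infty)$. Then
\begin{equation}\label{main}
d_N(t)\longrightarrow
\begin{cases}
1,&\alpha\le1/2,\\
3-4\alpha,&1/2\le\alpha\le3/4,\\
0,&\alpha\ge3/4.
\end{cases}
\end{equation}
More generally, let $j\le N$ and $\log j/\log N\to\gamma\in(0,1]$. If
$\gamma>1/2$, then
\begin{equation}\label{maingamma}
d_j(t)\longrightarrow
\min\Big\{1,\Big(\frac{2\gamma+1-4\alpha}{2\gamma-1}\Big)^{+}\Big\}.
\end{equation}
If $\gamma\le1/2$, then $d_j(t)\to1$ for $\alpha<\gamma$ and $d_j(t)\to0$ for
$\alpha>\gamma$.

\smallskip\noindent
{\rm(B)} If $pt-\log N\to y\in\mathbb R$, then
\[
\sup_{x\in[0,1]^N}\|\Prob_x(X(t)\in\cdot)-\pi\|\longrightarrow1-\exp(-e^{-y}).
\]

\noindent
{\rm(C)} For the uniform start put
$D(t)=\sup_{0<\lambda<1}\frac12\sum_n|P_n(t)-P_n(\infty)|$. There are
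$c,C>0$, depending only on $K$, such that $pt-\frac12\log N\to y\in\mathbb R$ implies
\[
1-4\exp(-ce^{-2y})\le\liminf D(t)\le\limsup D(t)\le Ce^{-y}.
\]}

The main result is (A). By (C), the solution of \cite{P96} becomes stationary,
for all levels at once, within $O(N)$ steps of the time $\ell/2$. Such an abrupt
drop is called a cutoff. By (\ref{main}), the ecosystem is at that time still
asymptotically singular to equilibrium, and it then relaxes gradually.

The mechanism is as follows. A record value of $m_s$ set $\tau\ell$ steps ago
leaves a jump of relative height $N^{-\tau}$ in the density of barriers. The jump
lies in a neighborhood of $1/K$ containing about $N^{1/2}$ barriers, so it can be
detected when $\tau<1/4$. In equilibrium, the highest record of the last $\ell/4$
steps has a uniformly distributed age. From the uniform start, such records
appear only after time $\ell/2$. The missing fraction of ages is $3-4\alpha$.

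We use the locking thresholds of Meester and Znamenski \cite{MZ} and the
decomposition into avalanches at records of the minimal barrier, which goes back
to \cite{PMB}. A related random near-critical profile was found for an infinite
rank-based chain by Formentin and Swart \cite{FS}.

\section{Master equations for RNM with arbitrary $K$}

Below, $c$ and $C$ are positive constants depending only on $K$, and $N$ is
large. ``With high probability'' (whp) means with probability tending to $1$.
Times such as $\tau\ell$ are rounded up. For random vectors, $\|X-Z\|$ is the
distance between their laws, and $\|X-Z\|_j$ is the same for the first $j$
coordinates. The subscript $\pi$ refers to the stationary process.

We first check that $\pi$ exists. Consider two rounds of $N$ steps, and require
that species $k$ be renewed at the $k$th step of each round. Require also that
all new barriers exceed $1/2$, except that in the second round those of species
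$1$ are below $1/2$. This event has probability at least $(p2^{-K})^{2N}$ from
any state. On it, species $1$ is minimal during the last $N-1$ steps, and the
final state is uniform on $[0,\frac12]\times[\frac12,1]^{N-1}$. By Doeblin's
theorem, $\pi$ exists, is unique, and is the limit in total variation from every
start.

Let $n_t=n_t(\lambda)$ be the number of barriers not exceeding $\lambda$, so that
$n_t>0$ exactly when $m_t\le\lambda$. Among the $N-1$ species other than $I_t$
there are $\nu=(n_t-1)^+$ such low barriers. Hence, whatever the past,
\begin{equation}\label{chain}
n_{t+1}=\nu-H+B,\qquad
\Prob(H=h)=\frac{\binom{\nu}{h}\binom{N-1-\nu}{K-1-h}}{\binom{N-1}{K-1}},
\end{equation}
where $B$ is an independent ${\rm Bin}(K,\lambda)$ variable. For $K=2$ the
forward equation of this chain is the master equation of \cite{BDFJW,P96}. We
denote its stationary law by $\pi_\lambda$.

Taking expectations gives $\E n_{t+1}=(1-p)(\E n_t-1+P_0(t))+K\lambda$. With
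$A=(K\lambda-1)/p$, it follows that
\begin{equation}\label{mean}
\E n_t\ge A+(1-p)^t(\E n_0-A),\qquad
\E_\pi n=A+1+\frac{1-p}{p}\,\pi_\lambda(0).
\end{equation}

Number the $N-1$ candidates so that the low ones come first, and run two copies
of (\ref{chain}), with $n_0\le n_0'$, using the same sample and the same $B$. The
difference $n_t'-n_t$ stays nonnegative and never increases, and
\begin{equation}\label{contr}
\E(n_t'-n_t)\le(1-p)^t(n_0'-n_0).
\end{equation}
Since $|n_{s+1}-n_s|\le K$, the martingale $\E(n_t\mid n_0,\dots,n_s)$ therefore
changes by at most $2K(1-p)^{t-s-1}$ at step $s$. For deterministic $n_0$,
Azuma's inequality gives
\begin{equation}\label{conc}
\Prob(|n_t-\E n_t|\ge z)\le2\exp\big(-cz^2/\min(t,N)\big).
\end{equation}
With $N$ in place of $\min(t,N)$, this also holds for $\pi_\lambda$ (let
$t\to\infty$) and for the uniform start (reveal the $N$ initial indicators first).

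We also need a bound in total variation. Use the above coupling for $t-N$ steps.
In each of the last $N$ steps modify it as follows: if the values of $\nu-H$
differ, choose one of the $K$ Bernoulli summands of $B$ independently in the two
copies. The difference remains nonnegative. Until it vanishes, it is bounded by
a lazy symmetric walk whose steps $\pm1$ each have probability
$\lambda(1-\lambda)$. The displacement $W$ of this walk in $N$ steps is a
difference of independent ${\rm Bin}(N,\lambda)$ variables. By reflection, the
walk started at $k$ avoids $0$ with probability
$\Prob(-k<W\le k)\le Ck/\sqrt{N\lambda(1-\lambda)}$. Thus, for any coupling of two
initial laws,
\begin{equation}\label{tv}
\|n_t-n_t'\|\le\frac{Ce^{-pt}\,\E|n_0-n_0'|}{\sqrt{N\lambda(1-\lambda)}},
\qquad t\ge N.
\end{equation}

Part (C) now follows. By (\ref{mean}), $\E_\pi n\le2N\lambda$ and
$N-\E_\pi n\le2N(1-\lambda)$. So if $n_0\sim{\rm Bin}(N,\lambda)$ and
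$n_0'\sim\pi_\lambda$, then $\E|n_0-n_0'|\le3N\min(\lambda,1-\lambda)$, and
(\ref{tv}) gives $D(t)\le C\sqrt N e^{-pt}$. For the lower bound take
$\lambda=3/4$. Then $A\ge cN$ and $N\lambda-A\ge cN$. By (\ref{conc}),
$\pi_\lambda(0)\le2e^{-cN}$, so (\ref{mean}) gives
$\E n_t-\E_\pi n\ge cN(1-p)^t-2$. Applying (\ref{conc}) to both laws at the
midpoint of their means proves the lower bound in (C).

\section{Asymptotic behavior of the minimal barrier for large $N$}

Put
\[
\delta=\frac{\log N}{\sqrt N},\qquad\lambda_\pm=\frac1K\pm\delta,\qquad
s_0=\frac{N}{\sqrt{\log N}},
\]
and write $M(J)=M[a,b)=\max_{a\le s<b}m_s$ for a time interval $J=[a,b)$. In this
section the initial law is arbitrary, and may depend on $N$, unless stated
otherwise.

\paragraph{The critical window.}
By (\ref{mean}), $\E n_s(\lambda_+)\ge c\delta\min(s,N)$ from every initial
state. For the uniform and stationary starts this mean is at least $c\delta N$.
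Hence (\ref{conc}) gives
\begin{equation}\label{top}
\Prob(m_s>\lambda_+)\le N^{-3}
\end{equation}
for $s\ge s_0$, and for all $s\ge0$ in the case of those two starts. In
particular $\pi_{\lambda_+}(0)\le N^{-3}$, so (\ref{mean}) and (\ref{contr}) yield
\begin{equation}\label{few}
\E_\pi n(\lambda_+)\le CN\delta,\qquad
\E n_s(\lambda_+)\le CN\delta+Ne^{-ps}.
\end{equation}
Fix $\varepsilon\in(0,\frac12)$. For the uniform start and
$s\le(\frac12-\varepsilon)\ell$, (\ref{mean}) gives
$\E n_s(\lambda_-)\ge cN^{1/2+\varepsilon}$. By (\ref{conc}),
\begin{equation}\label{early}
M[0,(\tfrac12-\varepsilon)\ell)\le\lambda_-\quad\mbox{whp for the uniform start.}
\end{equation}

Let $F$ be the distribution function of $M[0,\ell)$ in the stationary process.
It is continuous, since in that process every barrier is one of the uniform
variables drawn earlier. While $n_s(\lambda_-)$ is positive, its drift is at most
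$-K\delta$. By optional stopping and (\ref{few}), it reaches $0$ from equilibrium
in mean time at most $CN=o(\ell)$. Together with (\ref{top}), this gives
\begin{equation}\label{Fwin}
F(\lambda_-)\to0,\qquad F(\lambda_+)\to1.
\end{equation}

\paragraph{Long avalanches.}
Let $S_\lambda(u)=\Prob(n_1,\dots,n_{u-1}>0\mid n_0=0)$ be the probability that a
$\lambda$-avalanche lasts at least $u$ steps. Omitting $H$ in (\ref{chain}) shows
that, for $\lambda\le\lambda_+$, the duration is dominated by the size of a
Galton--Watson tree with ${\rm Bin}(K,\lambda_+)$ offspring. The survival
probability $\theta$ of this tree satisfies
$\theta=1-(1-\lambda_+\theta)^K\le K\lambda_+\theta-\lambda_+^2\theta^2$, so
$\theta\le C\delta$. By Dwass's formula \cite{D}, the tree has size $s$ with
probability $s^{-1}\Prob({\rm Bin}(Ks,\lambda_+)=s-1)\le Cs^{-3/2}$. Therefore
\begin{equation}\label{aval}
S_\lambda(u)\le C\delta\qquad(\lambda\le\lambda_+,\ u\ge N).
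\end{equation}

\paragraph{Maxima over long intervals.}
Let $\lambda\in[\lambda_-,\lambda_+]$ and $a\ge\ell/2$. Let $\mathcal A$ be an
event determined by the whole process up to time $a$, and $\mathcal B$ an event
determined by $n_s(\lambda)$, $s\ge a+\varepsilon\ell$. The Markov property,
(\ref{tv}) and (\ref{few}) give
\begin{equation}\label{mix}
|\Prob(\mathcal A\cap\mathcal B)-\Prob(\mathcal A)\Prob_\pi(\mathcal B)|
\le CN^{-\varepsilon}\log N.
\end{equation}
For the stationary process this holds for every $a$.

We apply the classical blocking argument of extreme value theory \cite{LLR}. Fix
$x\in(0,1)$ and let $\lambda$ be the largest root of $F(\lambda)=x$. It lies in
$[\lambda_-,\lambda_+]$ by (\ref{Fwin}), and
\[
\{F(M(J))\le x\}=\{n_s(\lambda)>0\mbox{ for all }s\in J\}.
\]
Take any subsequence along which $\Prob_\pi(M[0,\tau\ell)\le\lambda)$ converges
to a limit $q(\tau)$ for every rational $\tau>0$. Placing separated blocks of
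length $\varepsilon\ell$ in $[0,\ell)$ and using (\ref{mix}), we get
$x=q(1)\le q(\varepsilon)^{\lfloor1/(3\varepsilon)\rfloor}$. So
$q(\varepsilon)\to1$ as $\varepsilon\to0$. Deleting $\varepsilon\ell$ consecutive
steps from an interval changes the probability in question by at most
$1-q(\varepsilon)+o(1)$. Hence $q$ is uniformly continuous and, by (\ref{mix})
again, $q(\tau+\tau')=q(\tau)q(\tau')$. Thus $q(\tau)=x^\tau$ for every such
subsequence. By monotonicity, $\Prob_\pi(F(M(J))\le x)\to x^\tau$ whenever
$|J|/\ell\to\tau\in(0,\infty)$.

Call an interval $J=[a,b)$, depending on $N$, \emph{late, of length $\tau$,} if
$\liminf a/\ell>1/2$ and $|J|/\ell\to\tau\in(0,\infty)$. Let $J_1,\dots,J_k$ be
disjoint late intervals of lengths $\tau_1,\dots,\tau_k$. Delete the first
$\varepsilon\ell$ steps of each, apply (\ref{mix}) successively, and let
$\varepsilon\to0$. The deleted pieces cost at most
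$\sum_i(1-x_i^\varepsilon)+o(1)$, and we obtain
\begin{equation}\label{evt}
\Prob\big(F(M(J_i))\le x_i,\ i=1,\dots,k\big)\to\prod_i x_i^{\tau_i},
\qquad x_i\in(0,1).
\end{equation}
In particular, $M(J_i)\in[\lambda_-,\lambda_+]$ whp, and
\begin{equation}\label{ratio}
\Prob\big(M(J_1)>M(J_2)\big)\to\frac{\tau_1}{\tau_1+\tau_2}.
\end{equation}
So the time of the maximum in a late interval is asymptotically uniform.

Finally, put $a_\pm=(\frac12\pm\varepsilon)\ell$. The chain $n_s(\lambda)$
dominates the chain started from $0$. For $\lambda\in[\lambda_-,\lambda_+]$, the
law of the latter at time $a_-$ is within $o(1)$ of $\pi_\lambda$, by (\ref{tv})
and (\ref{few}). Hence $\liminf\Prob(F(M[a_-,a_+))\le x)\ge x^{2\varepsilon}$.
Taking $x=\varepsilon$ here and in (\ref{evt}), we find for
$t/\ell\to\alpha>\frac12+\varepsilon$ that
\begin{equation}\label{middle}
\limsup\Prob\big(M[a_-,a_+)>M[a_+,t)\big)\le
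\rho(\varepsilon):=1-\varepsilon^{2\varepsilon}+\varepsilon^{\alpha-1/2-\varepsilon}.
\end{equation}
Note that $\rho(\varepsilon)\to0$ as $\varepsilon\to0$.

\section{Exact form of the joint distribution}

From now on $X$ has either the uniform start or a deterministic initial state,
which may depend on $N$. To represent equilibrium we use a second copy $X'$ with
the uniform start. We fix $t'\ge N^2$ so large that the law of $X'(s)$ is within
$1/N$ of $\pi$ for all $s\ge t'/2$.

\paragraph{Locking thresholds.}
Let $\HH_t$ be generated by $I_s$, $m_s$ and the sets of renewed species for
$s<t$. Call a barrier \emph{random} unless it is a deterministic initial value.
Let $Y_i(t)$ be the largest $m_s$ over the steps $s<t$ that the present barrier
of species $i$ has survived, and $0$ if there are none. As in \cite{MZ},
\begin{equation}\label{lock}
\begin{array}{c}
\mbox{given $\HH_t$, the random barriers $X_i(t)$ are independent}\\
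\mbox{and uniform on $[Y_i(t),1]$.}
\end{array}
\end{equation}
This follows by induction. Revealing $(I_t,m_t)$ conditions each of the other
random barriers separately to exceed $m_t$, and the new barriers are independent
and uniform.

Let $V_j(a,b)$ be the number of species among $1,\dots,j$ that are not renewed in
steps $a,\dots,b-1$, and put $V=V_N$. At each step a species is renewed with
conditional probability at least $p$, so
\begin{equation}\label{old}
\E V_j(a,b)\le je^{-p(b-a)}.
\end{equation}
Thus whp no barrier present at time $t$ is older than $2\ell$. By (\ref{top}),
for any $t=t(N)$,
\begin{equation}\label{Ytop}
\max_iY_i(t)\le\lambda_+\quad\mbox{whp for the uniform start.}
\end{equation}

\paragraph{Decomposition at the highest record.}
For $a<t$ put $M=M[a,t)$. Let $Z(a,t)$ be obtained from $X(t)$ by replacing every
barrier larger than $M$ with an independent uniform variable on $[M,1]$. For
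$a<b<t$ we can use the same replacements when the two maxima agree, so
\begin{equation}\label{shift}
\|Z(a,t)-Z(b,t)\|\le\Prob\big(M[a,b)>M[b,t)\big).
\end{equation}
For the uniform start, all $Y_i(t)\le M[0,t)$, so by (\ref{lock}) the vector
$Z(0,t)$ has exactly the law of $X(t)$.

Suppose that at time $s=t-u$ species $i$ has barrier $\lambda$ and all other
barriers are larger. After step $s$, and as long as some barrier is below
$\lambda$, the vector $(\min(X_k,\lambda))_k$ determines the minimal species and
evolves autonomously. Hence the event $m_{s+1},\dots,m_{t-1}<\lambda$ has
probability $S_\lambda(u)$. Given this event, the vector $X(t)$, with its
barriers above $\lambda$ resampled uniformly on $[\lambda,1]$, has a law
$Q_{u,i,\lambda}$ that depends on nothing else in $X(s)$ or in the past.

If barrier $i$ is random, then by (\ref{lock})
\[
\Prob(I_s=i,\ m_s\in d\lambda\mid\HH_s)=
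\one\{Y_i(s)\le\lambda\}\,\Prob(m_s>\lambda\mid\HH_s)\,\frac{d\lambda}{1-\lambda}.
\]
Multiply this by the indicator that $m_r\le\lambda$ for $a\le r<s$, and put
$T_\lambda=\min\{s\ge a:n_s(\lambda)=0\}$. Summing over the time at which $M$ is
attained gives the inequality of measures
\begin{equation}\label{dec}
\Prob(Z(a,t)\in\cdot)\ge\sum_{u=1}^{t-a}\sum_{i=1}^N\int_0^1
f(u,i,\lambda)\,Q_{u,i,\lambda}\,d\lambda,
\end{equation}
where, with $s=t-u$,
\[
f(u,i,\lambda)=\frac{S_\lambda(u)}{1-\lambda}\,
\Prob\big(T_\lambda=s,\ X_i(s)\mbox{ is random},\ Y_i(s)\le\lambda\big).
\]
The only case omitted in (\ref{dec}) is that $M$ is a deterministic initial
barrier. For the uniform start there is therefore equality, and $f$ is the joint
density of the age, the species and the value of the maximum. With $a=0$ we
obtain, for all $N$, $K$ and $t\ge1$,
\begin{equation}\label{exact}
\Prob(X(t)\in\cdot)=\sum_{u=1}^{t}\sum_{i=1}^N\int_0^1
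\Prob(T_\lambda=t-u)\,S_\lambda(u)\,Q_{u,i,\lambda}\,\frac{d\lambda}{1-\lambda}.
\end{equation}
The weights here are first passage probabilities of the chain (\ref{chain}). This
is how the master equation enters the joint distribution.

\paragraph{Comparison of late intervals.}
Let $[a,t)$ be late, of length $\tau$, and put $w=t-a$. Fix
$0<\zeta<\tau/2$, and let $\mathcal R$ be the set of $(u,i,\lambda)$ with
$\zeta\ell\le u\le w-\zeta\ell$ and $\lambda\in[\lambda_-,\lambda_+]$. Integration
over $\mathcal R$ includes summation over $u$ and $i$. Define
\[
g(u,i,\lambda)=\frac{S_\lambda(u)}{1-\lambda}\,\Prob_\pi(T_\lambda-a=w-u).
\]
This function depends on $w$, but not on $a$ or on the initial state.

On $\{T_\lambda=s\}$, every species renewed in steps $a,\dots,s-1$ has a random
barrier with $Y_i(s)\le\lambda$. The events $\{T_\lambda=s\}$ are disjoint. So by
(\ref{aval}), (\ref{old}) and (\ref{mix}), for some $\varepsilon'>0$,
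\begin{align*}
\int_{\mathcal R}|f-g|&\le C\delta^2\Big(\E V(a,a+\zeta\ell)+
N\sup_{\lambda_-\le\lambda\le\lambda_+}\|\Prob(n_a(\lambda)\in\cdot)-\pi_\lambda\|\Big)\\
&\le C(\log N)^2\big(N^{-\zeta}+N^{-\varepsilon'}\log N\big)\to0.
\end{align*}
The same holds for the density $f'$ of $X'$ on $[t'-w,t')$. By (\ref{evt}) and
(\ref{ratio}), $\int_{\mathcal R}f'\to1-2\zeta/\tau$. By (\ref{dec}), the laws of
$Z(a,t)$ and $Z'(t'-w,t')$ thus have a common part of mass
$\int_{\mathcal R}\min(f,f')\to1-2\zeta/\tau$. Since $\zeta$ is arbitrary,
\begin{equation}\label{compare}
\|Z(a,t)-Z'(t'-w,t')\|\to0.
\end{equation}

On $\mathcal R$ we also have $\sum_{u,i}f'(u,i,\lambda)\le CN\delta$. With
$w=\ell$ this gives $F(\lambda+h)-F(\lambda)\le2\zeta+CN\delta h+o(1)$, uniformly
in $\lambda$. So these increments tend to $0$ if $N\delta h\to0$. The limit law
in (\ref{evt}) puts no mass on the diagonal, and (\ref{ratio}) therefore improves
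to
\begin{equation}\label{gap}
\Prob\big(M(J_1)>M(J_2)+h\big)\to\frac{\tau_1}{\tau_1+\tau_2}
\qquad(h\ge0,\ N\delta h\to0).
\end{equation}

\section{Upper bound for $d_j(t)$}

In this section and the next, $X$ has the uniform start and
$j=N^{\gamma+o(1)}$. Suppose first that $\gamma>1/2$, and put
\[
\kappa=\frac{2\gamma-1}{4}\in(0,\tfrac14],\qquad\mbox{so that}\quad
j\delta=N^{2\kappa+o(1)}.
\]

We show that records older than $\kappa\ell$ cannot be detected. Let $[a,t)$ be
late, of length $\tau>\kappa$. Put $M=M[a,t)$ and fix $\tau_0\in(\kappa,\tau)$.
Condition on $\HH_t$ and on $(\min(X_i(t),M))_i$. Let $L$ be the number of
barriers above $M$. By (\ref{lock}) they are independent and uniform on
$[\max(Y_i,M),1]$. Call such a barrier exceptional if $Y_i>M$, and let $k$ be the
number of these. Then $k\le V(a,t)$. By (\ref{few}), (\ref{evt}), (\ref{old}) and
(\ref{Ytop}), whp
\[
L\ge N/2,\qquad k\le N^{1-\tau_0},\qquad
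\lambda_-\le M\le\lambda_+,\qquad\max_iY_i\le\lambda_+.
\]
In that case the density $\varphi_i$ of barrier $i$ relative to the uniform law
on $[M,1]$ is at most $1+C\delta$, and it equals $1$ unless the barrier is
exceptional.

Both $X(t)$ and $Z(a,t)$ are exchangeable, so we may apply to them a common
independent uniform permutation. Condition further on which of the first $j$
positions receive barriers not exceeding $M$, and on their values. The remaining
$j'\le j$ positions receive a sample $\omega$ without replacement from the $L$
high barriers. The likelihood ratio of $X$ to $Z$ on these positions is
$\Lambda(x)=\E_\omega\prod_{l\le j'}\varphi_{\omega(l)}(x_l)$.

We bound its second moment by an overlap, as in \cite{MP}. Let $U$ be the set of
positions that receive exceptional barriers, and $U'$ an independent copy. With
respect to the uniform law, $\int\varphi_i\varphi_{i'}$ equals $1$ unless both
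barriers are exceptional, and it is always at most $1+C\delta$. Since
$\Prob(\Gamma\subset U)\le(k/L)^{|\Gamma|}$ for every set $\Gamma$ of positions,
\begin{align*}
\int\Lambda^2&\le\E(1+C\delta)^{|U\cap U'|}
=\sum_\Gamma(C\delta)^{|\Gamma|}\,\Prob(\Gamma\subset U)^2\\
&\le\Big(1+C\delta\frac{k^2}{L^2}\Big)^{j}
\le\exp\big(N^{2\kappa-2\tau_0+o(1)}\big)\to1.
\end{align*}
Hence $\int|\Lambda-1|\to0$, and
\begin{equation}\label{mask}
\|X(t)-Z(a,t)\|_j\to0\quad\mbox{if $[a,t)$ is late, of length $\tau>\kappa$.}
\end{equation}
This applies equally to $X'$ at time $t'$.

Now let $t/\ell\to\alpha=\frac12+\beta$ with $\beta>0$. For small
$\varepsilon>0$ put $v=t-a_+$ and $w=(\max(\beta,\kappa)+\varepsilon)\ell$. Since
$X(t)$ has the law of $Z(0,t)$,
\begin{align*}
d_j(t)\le{}&\|Z(0,t)-Z(a_+,t)\|+\|Z(a_+,t)-Z'(t'-v,t')\|\\
&+\|Z'(t'-v,t')-Z'(t'-w,t')\|+\|Z'(t'-w,t')-X'(t')\|_j+\frac1N.
\end{align*}
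The first term is at most $\rho(\varepsilon)+o(1)$, by (\ref{shift}),
(\ref{early}) and (\ref{middle}). The second and fourth tend to $0$ by
(\ref{compare}) and (\ref{mask}). The third is at most $1-v/w+o(1)$, by
(\ref{shift}) and (\ref{ratio}). Letting $\varepsilon\to0$ gives
\begin{equation}\label{upper}
\limsup d_j(t)\le(1-\beta/\kappa)^+,
\end{equation}
which is the upper bound in (\ref{maingamma}). For $\alpha\le1/2$ that bound is
trivial.

Next let $\gamma<\min(\alpha,\frac12)$. By exchangeability and (\ref{few}), the
probability that one of the first $j$ barriers is at most $\lambda_+$ is bounded
by $j(C\delta+e^{-pt})\to0$. If these barriers exceed $\lambda_+$ and all
$Y_i\le\lambda_+$, they are conditionally independent and uniform on
$[\lambda_+,1]$. By (\ref{Ytop}) this happens whp, both for $X(t)$ and for
$X'(t')$. So $d_j(t)\to0$. The case $\gamma=\frac12<\alpha$ follows from
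(\ref{upper}) with a slightly larger $\gamma$, because $d_j$ is nondecreasing
in $j$.

\section{Lower bound for $d_j(t)$}

Let first $\alpha<\min(\gamma,\frac12)$. Decreasing $j$, we may assume
$\alpha<\gamma<\frac12$. By (\ref{mean}) and (\ref{conc}),
$n_t(\lambda_+)\ge N^{1-\alpha-o(1)}$ whp. By exchangeability, whp one of the
first $j$ barriers is then at most $\lambda_+$. Under $\pi$ this has probability
at most $Cj\delta\to0$. So $d_j(t)\to1$.

It remains to treat $\gamma>\frac12$ and $\alpha=\frac12+\beta$ with
$0\le\beta<\kappa$. Fix $\eta>0$ with $\beta+7\eta<\kappa$. We construct an event,
depending only on the first $j$ barriers, that detects old records.

\paragraph{The number of old barriers.}
Let $a\ge\ell/4$ and $(b-a)/\ell\to\tau<\gamma$. By (\ref{few}) and
exchangeability, whp at least $j/2$ of the first $j$ barriers exceed $\lambda_+$
at time $a$. None of them is minimal as long as $m_s\le\lambda_+$, which by
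(\ref{top}) holds whp throughout $[a,b)$. Until this fails, the number of them not
yet renewed evolves like the number of marked elements of an $(N-1)$-set missed
by independent uniform $(K-1)$-subsets. The indicators of being missed have mean
$(1-p)^{b-a}$ and are negatively correlated. Chebyshev's inequality gives
$V_j(a,b)\ge\frac j4(1-p)^{b-a}$ whp. Together with (\ref{old}),
\begin{equation}\label{surv}
V_j(a,b)=jN^{-\tau+o(1)}\quad\mbox{whp.}
\end{equation}

\paragraph{Reading the thresholds from the barriers.}
The next computation applies both to $X(t)$ and to $X'(t')$, and we omit the time.
Put
\[
r(\lambda)=\frac1j\#\{i\le j:Y_i>\lambda\},\qquad
\psi(\lambda)=\frac1j\sum_{i\le j}\Prob(X_i\le\lambda\mid\HH).
\]
By (\ref{few}), $\E\psi(\lambda_+)\le N^{-1/2+o(1)}$, so whp
$\psi\le N^{-\kappa}$ on $[0,\lambda_+]$. By (\ref{lock}), the conditional
densities of $X_1,\dots,X_j$ add up to
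\[
\sum_{i\le j}\frac{\one\{Y_i\le\lambda\}}{1-Y_i}
=j\,\frac{1-r(\lambda)-\psi(\lambda)}{1-\lambda}.
\]
Divide $[\lambda_-,\lambda_+)$ into $\lceil N^\eta\rceil$ half-open cells of equal
length $h$. Then $jh=N^{2\kappa-\eta+o(1)}$ and $N\delta h\to0$. For a cell
$\Delta$ define the statistic
\[
R_\Delta=1-\frac{\#\{i\le j:X_i\in\Delta\}}{j\int_\Delta(1-\lambda)^{-1}d\lambda}.
\]
Given $\HH$, its mean is a weighted average of $r+\psi$ over $\Delta$, and its
variance is at most $1/(jh)$. By Chebyshev's inequality, the probability that some
$R_\Delta$ deviates from this mean by more than $N^{-\kappa+2\eta}$ is at most
$N^{-2\eta+o(1)}$. So whp, for all cells,
\begin{equation}\label{est}
\inf_\Delta r-2N^{-\kappa+2\eta}\le R_\Delta\le\sup_\Delta r+2N^{-\kappa+2\eta}.
\end{equation}
Let $\mathcal E$ be the event that at least two cells satisfy
\begin{equation}\label{test}
N^{-\kappa+3\eta}\le R_\Delta\le N^{-\beta-2\eta}.
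\end{equation}

\paragraph{The event $\mathcal E$ at time $t$.}
Put $G=M[0,t)$ and $a=\frac12(1-\eta)\ell$. For $\lambda\ge G$ we have
$r(\lambda)=0$. By (\ref{early}), whp $M[0,a)\le\lambda_-$. If then
$\lambda_-\le\lambda<G$, the value $G$ is attained in $[a,t)$, and by (\ref{surv})
whp
\[
r(\lambda)\ge V_j(a,t)/j\ge N^{-\beta-\eta}.
\]
By (\ref{est}), only the cell containing $G$ can then satisfy (\ref{test}). Hence
$\Prob(X(t)\in\mathcal E)\to0$.

\paragraph{The event $\mathcal E$ in equilibrium.}
For the process $X'$ put
\[
a_1=t'-(\kappa-4\eta)\ell,\quad a_2=t'-(\beta+3\eta)\ell,\quad
M_1=M[a_1,a_2),\quad M_2=M[a_2,t').
\]
A species not renewed since time $a_1$ has $Y_i\ge M_1$. A species renewed since
time $a_2$ has $Y_i\le M_2$. Thus for $M_2<\lambda<M_1$ we have
$V_j(a_1,t')\le jr(\lambda)\le V_j(a_2,t')$, and by (\ref{surv}) whp
\[
N^{-\kappa+4\eta-o(1)}\le r(\lambda)\le N^{-\beta-3\eta+o(1)}.
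\]
By (\ref{est}), whp every cell inside $(M_2,M_1)$ satisfies (\ref{test}). Both
maxima lie in $[\lambda_-,\lambda_+]$ whp, and there are then two such cells
whenever $M_1>M_2+3h$. By (\ref{gap}),
\[
\liminf\pi(\mathcal E)\ge\frac{\kappa-\beta-7\eta}{\kappa-4\eta}.
\]
Letting $\eta\to0$ gives $\liminf d_j(t)\ge1-\beta/\kappa$. With (\ref{upper}),
this proves (\ref{maingamma}), and $j=N$ gives (\ref{main}). Part (A) is proved.

\section{Relaxation from an arbitrary initial state}

Let $pt-\log N\to y$. We use the coupon collector limit in the following form.
Draw $s=t-o(N)$ independent uniform $(K-1)$-subsets of a set with $N$ or $N-1$
elements, of which $N-O(1)$ are marked. The $k$th factorial moment of the number
of marked elements never drawn is
\[
(1+o(1))\,N^k\big(1-kp+O(N^{-2})\big)^s\to e^{-ky}.
\]
This number is therefore asymptotically Poisson, and it is positive with
probability tending to $\Phi(y)=1-\exp(-e^{-y})$.

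For the lower bound in (B), start from $x=(1,\dots,1)$. After the first step,
$N-K$ barriers equal $1$, and almost surely none of them is ever minimal. So one
of them remains at time $t$ with probability tending to $\Phi(y)$. This event has
$\pi$-measure zero.

For the upper bound take any sequence of initial states. Generate the neighbors
at step $s$ by drawing a uniform ordered $K$-tuple of distinct species and keeping
its first $K-1$ entries different from $I_s$. The first $K-1$ entries of the tuple
are then always renewed, and they form independent uniform subsets. Since
$s_0=o(N)$,
\[
\limsup\Prob(V(s_0,t)>0)\le\Phi(y).
\]
Fix $\varepsilon\in(0,\frac14)$. By (\ref{top}), (\ref{evt}) and (\ref{old}), whp
\[
M[s_0,t)\le\lambda_+,\qquad M:=M[a_-,t)\ge\lambda_-,\qquad
V(a_-,t)\le N^{1/2-\varepsilon/2}.
\]
Suppose that these inequalities hold and that $V(s_0,t)=0$. This event belongs to
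$\HH_t$. On it all barriers are random, all $Y_i\le\lambda_+$, and at most
$N^{1/2-\varepsilon/2}$ of the $Y_i$ exceed $M$. By (\ref{lock}), the conditional
laws of $X(t)$ and $Z(a_-,t)$ then differ by at most
$C\delta N^{1/2-\varepsilon/2}\to0$. Therefore
\[
\|X(t)-Z(a_-,t)\|\le\Phi(y)+o(1).
\]
By (\ref{shift}) and (\ref{middle}),
$\|Z(a_-,t)-Z(a_+,t)\|\le\rho(\varepsilon)+o(1)$. The interval $[a_+,t)$ is late,
of length $\frac12-\varepsilon>\frac14$. So (\ref{compare}), followed by
(\ref{mask}) for $X'$ with $j=N$, gives $\|Z(a_+,t)-X'(t')\|\to0$. Adding the three
bounds and letting $\varepsilon\to0$ proves (B), because the sequence of initial
states was arbitrary.

\section{Conclusion}

We have found how the finite RNM approaches equilibrium, for every fixed $K\ge2$.
In units of $N\log N/(K-1)$ there are three distinct times. The solution of the
master equation for one level relaxes abruptly at time $1/2$. From the uniform
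start, the distance of the whole ecosystem to equilibrium decreases linearly
between $1/2$ and $3/4$, so that it reaches a value $d\in(0,1)$ at time $(3-d)/4$.
From the worst initial state it drops abruptly at time $1$. A subsystem of
$N^\gamma$ species has a cutoff exactly when $\gamma\le1/2$, because larger
subsystems reveal the ages of past records of the minimal barrier. The proofs
rely on the closed equation (\ref{chain}) and do not cover the lattice model.

\begin{thebibliography}{99}
\bibitem{BS} P. Bak and K. Sneppen, Phys. Rev. Lett. {\bf71} (1993) 4083.
\bibitem{FSB} H. Flyvbjerg, K. Sneppen and P. Bak, Phys. Rev. Lett. {\bf71}
(1993) 4087.
\bibitem{BDFJW} J. de Boer, B. Derrida, H. Flyvbjerg, A. D. Jackson and
T. Wettig, Phys. Rev. Lett. {\bf73} (1994) 906.
\bibitem{P95} Yu. M. Pis'mak, J. Phys. A {\bf28} (1995) 3109.
\bibitem{P96} Yu. M. Pis'mak, Solution of the master equation for Bak--Sneppen
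model of biological evolution in finite ecosystem, arXiv:cond-mat/9609044.
\bibitem{LP} G. L. Labzowsky and Yu. M. Pis'mak, Phys. Lett. A {\bf246} (1998) 377.
\bibitem{MS} R. Meester and A. Sarkar, J. Stat. Phys. {\bf149} (2012) 964.
\bibitem{H} O. H\'enard, Avalanche sharpness and the stationary state of the
Bak--Sneppen model on $\mathbb Z^d$, arXiv:2611.21862.
\bibitem{MZ} R. Meester and D. Znamenski, Ann. Probab. {\bf31} (2003) 1986;
Commun. Math. Phys. {\bf246} (2004) 63.
\bibitem{PMB} M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E {\bf53} (1996) 414.
\bibitem{FS} M. Formentin and J. M. Swart, The limiting shape of a full mailbox,
arXiv:1511.04261.
\bibitem{D} M. Dwass, J. Appl. Probab. {\bf6} (1969) 682.
\bibitem{LLR} M. R. Leadbetter, G. Lindgren and H. Rootz\'en, {\it Extremes and
Related Properties of Random Sequences and Processes}, Springer, 1983.
\bibitem{MP} J. Miller and Y. Peres, Ann. Probab. {\bf40} (2012) 535.
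\end{thebibliography}

\end{document}
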